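# Factorial growth of the multicolor Rado number for $x+2y=z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for large $k$ the integers from $1$ to $(k/(9\log k))^{k/4}$ can be colored with $k$ colors so that $x+2y=z$ has no monochromatic solution. Thus the Rado numbers of this partition regular equation grow faster than every exponential function of $k$. A lower bound $k^{ck}$ is obtained for every homogeneous linear equation whose coefficients have nonzero sum and in which one coefficient is at least as large, in absolute value, as all the others together. Among equations in three variables with nonzero coefficient sum, Schur's equation $x+y=z$ is the only one for which exponential growth remains possible.

*2020 Mathematics Subject Classification.* Primary 05D10; Secondary 11B75, 11D04.

## 1. Introduction

For integers $a\le b$, write $[a,b]=\{a,a+1,\ldots,b\}$, and put $\mathbb Z^+=\{1,2,\ldots\}$. A *$k$-coloring* of a set is a map from it to $[0,k-1]$. We consider equations
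$$a_0x_0+a_1x_1+\cdots+a_mx_m=0\qquad(m\ge2,\ \ a_0,\ldots,a_m\in\mathbb Z\setminus\{0\}),\tag{1.1}$$
and throughout we set
$$s=\sum_{i=0}^m a_i\qquad\text{and}\qquad A=\sum_{i=0}^m|a_i|.$$
A solution is *monochromatic* if its entries, which need not be distinct, have the same color. The *$k$-color Rado number* $R_k$ of (1.1) is the least $n$ for which every $k$-coloring of $[1,n]$ admits such a solution, with $R_k=\infty$ if no such $n$ exists. For the equation $a_1x_1+\cdots+a_mx_m=x_0$ we denote it by $R_k(a_1,\ldots,a_m)$.

In 1916, I. Schur [S] proved that $R_k(1,1)$ is finite. His bounds are
$$\frac{3^k+1}2\le R_k(1,1)\le e\,k!.$$
In 1933, R. Rado [R] proved that $R_k$ is finite for all $k$ exactly when some nonempty set of the coefficients in (1.1) has sum zero. Such an equation is called *regular*. If $s=0$, then constant solutions give $R_k=1$, so only the case $s\ne0$ is of interest.

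For few colors there are exact formulas. In 2008, S. Guo and Z.-W. Sun [GS] settled a conjecture of B. Hopkins and D. Schaal [HS]: for positive integers $a_1,\ldots,a_m$ with minimum $a$ and sum $v$, one has $R_2(a_1,\ldots,a_m)=av^2+v-a$. The first member of this family after Schur's equation is $x+2y=z$, for which the formula gives $R_2(1,2)=11$. A formula obtained in 2022 by Y. Chang, J. A. De Loera and W. J. Wesley [CDW] gives $R_3(1,2)=43$.

For many colors the basic question is whether $R_k$ grows exponentially or faster. Both of Schur's bounds have been improved, but only in their constants (see [BBG] and [HLPP]). For general equations, an exponential lower bound of J. Fox is recorded in [FK, Theorem 5]. In 2017, K. Cwalina and T. Schoen [CS] obtained the upper bound $\exp(k^{4+o(1)})$, and in 2026 T. Sanders [Sa] lowered the exponent from $4$ to $2$. The results of Fox and Sanders can be summarized as follows.

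**Theorem 1.0.** *If (1.1) is regular and $s\neq0$, then there are constants $c,C>0$, depending on the equation, such that*
$$e^{ck}\le R_k\le\exp\big(k^2(\log k)^C\big)\qquad\text{for all large }k.$$

We know of no published superexponential lower bound for the Rado numbers of a single regular linear equation. Our main result gives such a bound already for $x+2y=z$.

**Theorem 1.1.** (i) *For all sufficiently large $k$,*
$$R_k(1,2)>\Big(\frac{k}{9\log k}\Big)^{k/4}.\tag{1.2}$$

(ii) *Suppose that $s\ne0$ and that either*
$$|a_0|\ge|a_1|+\cdots+|a_m|\tag{1.3}$$
*or*
$$\text{some prime divides }a_1,\ldots,a_m\text{ but not }a_0.\tag{1.4}$$
*Then $R_k\ge k^{k/(3A^2)}$ for all sufficiently large $k$.*

The main point is that equality is allowed in (1.3), since $x+2y=z$ lies exactly on this boundary. The case (1.4) is simpler, and is included to complete part (ii) of the following consequence.

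**Corollary 1.1.** (i) *If $m\ge 2$ and one of $a_1,\ldots,a_m\in\mathbb Z^+$ exceeds the sum of the others, then $R_k(a_1,\ldots,a_m)\ge k^{ck}$ for some $c>0$ and all large $k$.*

(ii) *Let $m=2$ and $s\neq0$. Unless (1.1) is a multiple of Schur's equation, up to the order of the variables, we have $R_k\ge k^{ck}$ for some $c>0$ and all large $k$.*

We do not decide whether the Schur numbers $R_k(1,1)$ are superexponential. Nor do we close the gap between (1.2) and the upper bound in Theorem 1.0.

For $t\in\mathbb R$, let $\{t\}$ be its fractional part, and let $\langle t\rangle$ be the number with $-1/2\le\langle t\rangle<1/2$ and $t-\langle t\rangle\in\mathbb Z$. For $\theta=(\theta_1,\ldots,\theta_d)\in\mathbb R^d$ and $n\in\mathbb Z^+$, define the Bohr set
$$B(\theta,n)=\Big\{x\in[1,n]:\ -\frac1A\le\langle\theta_jx\rangle<\frac1A\ \text{ for all }j\in[1,d]\Big\}.$$
Theorem 1.1 will be derived in Section 2 from a statement in which only this set has to be colored.

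**Theorem 1.2.** *Let $s\ne0$ and $d,L,n\in\mathbb Z^+$.*

(i) *If (1.3) holds and $2n\le(L/3)^{d/2}$, then for some $\theta\in\mathbb R^d$ the set $B(\theta,n)$ has an $L$-coloring with no monochromatic solution to (1.1).*

(ii) *If (1.4) holds and $n\le d!$, then for some $\theta\in\mathbb R^d$ the set $B(\theta,n)$ has a $d$-coloring with no monochromatic solution to (1.1).*

Parts (i) and (ii) are proved in Sections 3 and 4.

Section 3 uses the spheres of F. A. Behrend [B], in the form given by B. Green and J. Wolf [GW], who pull back a thin shell from a torus along a random homomorphism. The same convexity was applied to equations in more variables by I. Z. Ruzsa [Ru]. Those works construct one dense set for an equation with $s=0$. Here we must color every integer, and the hypothesis $s\neq0$ lets us dispose of everything outside $B(\theta,n)$ with only $O(d)$ colors. We can therefore take $d$ proportional to $k$, while each dimension contributes a factor of order $\sqrt L$ to $n$. The arcs in Section 2 are modeled on P. Erdős's construction of sum-free sets [E], and the use of divisibility in Section 4 goes back to Rado [R].

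J. Fox and Z. Hunter [FH] recently proved that three-color van der Waerden numbers grow superexponentially in the length of the progression, which is a different parameter. Their paper lists a manuscript in preparation on arithmetic Ramsey numbers, which we have not seen.

## 2. Reduction of Theorem 1.1 to Theorem 1.2

Given $\theta\in\mathbb R^d$ and $x\in\mathbb Z$, write
$$v(x)=(\langle\theta_1x\rangle,\ldots,\langle\theta_dx\rangle)\in\mathbb R^d.$$
The first part of the next lemma is needed in Sections 3 and 4, and the second in the present section.

**Lemma 2.1.** *Let $s\neq 0$, $\theta\in\mathbb R^d$ and $n\in\mathbb Z^+$.*

(i) *If $x_0,\ldots,x_m\in B(\theta,n)$ satisfy (1.1), then $\sum_{i=0}^ma_iv(x_i)=0$ in $\mathbb R^d$.*

(ii) *The set $[1,n]\setminus B(\theta,n)$ has an $A^2d$-coloring with no monochromatic solution to (1.1). For the equation $x+2y=z$, already $2d$ colors suffice.*

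*Proof.* (i) Fix $j\in[1,d]$. The number $\sum_ia_i\langle\theta_jx_i\rangle$ is congruent modulo $1$ to $\theta_j\sum_ia_ix_i=0$, so it is an integer. Its $i$th term has absolute value at most $|a_i|/A$. This term is less than $|a_i|/A$ when $a_i>0$, and greater than $-|a_i|/A$ when $a_i<0$. Both signs occur, because (1.1) has a solution in positive integers. Hence the integer lies strictly between $-1$ and $1$, and so it is $0$.

(ii) Let $X_j$ be the set of $x\in[1,n]$ for which $-1/A\le\langle\theta_jx\rangle<1/A$ fails. The sets $X_1,\ldots,X_d$ cover $[1,n]\setminus B(\theta,n)$, and
$$|\langle\theta_jx\rangle|\ge\frac1A\qquad\text{for }x\in X_j.\tag{2.1}$$
It is enough to split each $X_j$ into $A^2$ sets containing no solution, or into two such sets in the special case.

Put $f(x)=\{\theta_jx/s\}$, and split $X_j$ according to the value of $\lfloor A^2f(x)\rfloor\in[0,A^2-1]$. If $x_0,\ldots,x_m$ is a solution lying in one part, then
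$$\theta_jx_0=\frac{\theta_j}s\sum_{i=0}^ma_i(x_0-x_i)\equiv\sum_{i=0}^ma_i\big(f(x_0)-f(x_i)\big)\pmod 1.$$
The last sum has absolute value less than $A\cdot A^{-2}=1/A$, contrary to (2.1).

For $x+2y-z=0$ we have $s=2$ and $A=4$. Now an integer $x\in[1,n]$ belongs to $X_j$ exactly when $1/4\le\{\theta_jx\}<3/4$, that is, when
$$\frac18\le f(x)<\frac38\qquad\text{or}\qquad\frac58\le f(x)<\frac78.$$
Split $X_j$ according to these two alternatives. If $x,y,z$ lie in one part and $x+2y=z$, then
$$\theta_jy=\frac{\theta_j}2(z-x)\equiv f(z)-f(x)\pmod1.$$
Since $|f(z)-f(x)|<1/4$, this again contradicts (2.1). $\square$

*Proof of Theorem 1.1.* We color $B(\theta,n)$ by Theorem 1.2 and its complement by Lemma 2.1(ii), using disjoint sets of colors. The resulting coloring of $[1,n]$ has no monochromatic solution.

(i) The equation $2y+x-z=0$ satisfies (1.3). For large $k$, choose an integer $L$ with
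$$\frac k{\log k}\le L\le\frac k{\log k}+2\qquad\text{and}\qquad L\equiv k\pmod 2.$$
Put $d=(k-L)/2$ and $n=\lfloor\frac12(L/3)^{d/2}\rfloor$. The coloring uses $2d+L=k$ colors, so $R_k(1,2)\ge n+1$. Since
$$(L/3)^{L/4}\le k^{L/4}\le e^{k/4}\sqrt k,$$
we obtain
$$R_k(1,2)>\frac12\Big(\frac L3\Big)^{(k-L)/4}\ge\frac1{2\sqrt k}\Big(\frac k{3e\log k}\Big)^{k/4}.$$
As $3e<9$, this implies (1.2) for large $k$.

(ii) Take $d=L=\lfloor k/(A^2+1)\rfloor$ and $n=\lfloor\frac12(d/3)^{d/2}\rfloor$. Then also $n\le d!$, so Theorem 1.2 applies under either (1.3) or (1.4). The coloring uses at most $A^2d+d\le k$ colors. Therefore
$$\log R_k>\log n=(1+o(1))\frac{k\log k}{2A^2+2}\qquad(k\to\infty).$$
The assertion follows because $2A^2+2<3A^2$. $\square$

*Proof of Corollary 1.1.* (i) The coefficients of $a_1x_1+\cdots+a_mx_m-x_0$ have positive sum. The largest $a_i$ is at least $1$ plus the sum of the other $a_i$. Thus (1.3) holds after renumbering the variables.

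(ii) If the equation is not regular, then $R_k=\infty$ for large $k$. If it is regular, then two of its coefficients have sum zero, because $s\ne0$. After dividing by a common factor we may write it as $ax-ay+bz=0$, with $a>0$ and $\gcd(a,b)=1$. Take $a_0=b$. If $a>1$, then (1.4) holds. If $a=1$ and $|b|\ge2$, then (1.3) holds. The remaining case $a=|b|=1$ is Schur's equation. $\square$

## 3. Proof of Theorem 1.2 under (1.3)

Assume (1.3) and $2n\le(L/3)^{d/2}$. We may suppose that $a_0>0$. Put $w=|a_1|+\cdots+|a_m|$. Then $2\le w\le a_0$, and hence
$$w\le\frac A2\qquad\text{and}\qquad A\ge4.\tag{3.1}$$
Below, $\|\cdot\|$ is the Euclidean norm on $\mathbb R^d$. Note that $\|v(h)\|$ is the distance from $h\theta$ to $\mathbb Z^d$.

**Claim 3.1.** *There is $\theta\in\mathbb R^d$ such that $\|v(h)\|^2>d/(8L)$ for every integer $h$ with $0<|h|\le2n$.*

Put $D=d/(8L)$. The ball $\{u\in\mathbb R^d:\|u\|^2\le D\}$ has volume at most
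$$\int_{\mathbb R^d}\exp\Big(\frac d2\Big(1-\frac{\|u\|^2}D\Big)\Big)\,du=\Big(\frac{2\pi eD}d\Big)^{d/2}=\Big(\frac{\pi e}{4L}\Big)^{d/2}<\Big(\frac3L\Big)^{d/2}.$$
Choose $\theta$ uniformly at random from the unit cube. For each $h\in[1,2n]$, the vector $v(h)$ is uniformly distributed on a cube of volume $1$. So the probability that $\|v(h)\|^2\le D$ for some $h\in[1,2n]$ is less than $2n(3/L)^{d/2}\le1$. Since $\|v(-h)\|=\|v(h)\|$, Claim 3.1 follows.

Fix such a $\theta$, and let $\tau=d/(A^2L)$. Every $x\in B(\theta,n)$ satisfies $\|v(x)\|^2\le d/A^2=L\tau$. Define an $L$-coloring of $B(\theta,n)$ by
$$\Delta(x)=\min\Big\{\Big\lfloor\frac{\|v(x)\|^2}\tau\Big\rfloor,\ L-1\Big\}.$$
If $\Delta(x)=\Delta(y)$, then $\|v(x)\|^2$ and $\|v(y)\|^2$ differ by at most $\tau$.

Suppose that $x_0,\ldots,x_m\in B(\theta,n)$ is a monochromatic solution to (1.1). Write $v_i=v(x_i)$ for $i\in[0,m]$, and $\varepsilon_i=-a_i/|a_i|$ for $i\in[1,m]$.

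**Claim 3.2.** *We have $\|v_0-\varepsilon_iv_i\|^2\le d/(8L)$ for each $i\in[1,m]$.*

By Lemma 2.1(i), $\sum_{i=1}^m|a_i|\varepsilon_iv_i=a_0v_0$. Expanding the squares and using $a_0\ge w$, we get
$$\begin{aligned}
\sum_{i=1}^m|a_i|\,\|v_0-\varepsilon_iv_i\|^2
&=(w-2a_0)\|v_0\|^2+\sum_{i=1}^m|a_i|\,\|v_i\|^2\\
&\le\sum_{i=1}^m|a_i|\big(\|v_i\|^2-\|v_0\|^2\big)\le w\tau.
\end{aligned}$$
By (3.1), $w\tau\le d/(2AL)\le d/(8L)$. Each $|a_i|$ is at least $1$, so Claim 3.2 holds.

**Claim 3.3.** *We have $x_i=x_0$ for each $i\in[1,m]$.*

Let $h=x_0-\varepsilon_ix_i$. Then $|h|\le2n$, and $h\theta\equiv v_0-\varepsilon_iv_i\pmod{\mathbb Z^d}$. By Claim 3.2,
$$\|v(h)\|^2\le\|v_0-\varepsilon_iv_i\|^2\le\frac d{8L}.$$
Claim 3.1 now forces $h=0$. Since $x_0$ and $x_i$ are positive, it follows that $\varepsilon_i=1$ and $x_i=x_0$.

By Claim 3.3, equation (1.1) reads $sx_0=0$, which is impossible because $s\ne0$. So $\Delta$ has no monochromatic solution, and Theorem 1.2(i) is proved. $\square$

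## 4. Proof of Theorem 1.2 under (1.4)

Assume that $n\le d!$ and that the prime $p$ divides $a_1,\ldots,a_m$ but not $a_0$. Let $p_1<\cdots<p_d$ be the first $d$ primes, and take $\theta=(1/p_1,\ldots,1/p_d)$. For $x\in B(\theta,n)$, put
$$u(x)=\big(p_1\langle x/p_1\rangle,\ldots,p_d\langle x/p_d\rangle\big)\in\mathbb Z^d.$$
The $j$th coordinate of $u(x)$ is congruent to $x$ modulo $p_j$, and has absolute value less than $p_j$.

**Claim 4.1.** *For $x\in B(\theta,n)$, the vector $u(x)$ is nonzero, and the largest integer $t$ with $u(x)\in p^t\mathbb Z^d$ lies in $[0,d-1]$.*

If $u(x)=0$, then $p_1\cdots p_d$ divides $x$. This cannot happen, because $1\le x\le d!<p_1\cdots p_d$. A nonzero coordinate of $u(x)$ therefore gives $2^t\le p^t<p_d$. By Bertrand's postulate $p_d\le2^d$, and Claim 4.1 follows.

Give $x$ the color $t$ from Claim 4.1. This defines a $d$-coloring of $B(\theta,n)$. Suppose that $x_0,\ldots,x_m\in B(\theta,n)$ satisfy (1.1) and all have color $t$. Multiplying the $j$th coordinate of the relation in Lemma 2.1(i) by $p_j$, we obtain
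$$a_0u(x_0)=-\sum_{i=1}^ma_iu(x_i)\in p^{t+1}\mathbb Z^d.$$
As $p\nmid a_0$, this gives $u(x_0)\in p^{t+1}\mathbb Z^d$, contrary to the definition of $t$. This proves Theorem 1.2(ii). $\square$
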